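\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\map}{\operatorname{map}_*}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cell}{\operatorname{cell}}

\title[Iterates of localization and cellularization]{On the iterates of a localization composed with a cellularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the composites of a localization and a cellularization can have pairwise inequivalent iterates on a sphere, on a finite group and on a subgroup of $\Q$. One fixed pair of functors realizes every self-map of every set. We also determine the finite complexes whose nullification has idempotent composites with all cellularizations.
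\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a localization and $CW$ a cellularization of pointed spaces (the definitions are recalled in Section 2). Dror Farjoun asked in \cite[pages 62--63]{Mis08} whether $LCW$ and $CWL$ are homotopy idempotent. Flores \cite{Flo12} found a pair of functors for which both composites fail to be so on the classifying space of the Suzuki group $Sz(8)$. Later Flores and Scherer \cite{FS17} obtained a counterexample in the category of groups, and hence among aspherical spaces, from infinite Burnside groups. They closed their paper by asking whether an abelian group can be a counterexample.

Both of these examples depend on a non-nilpotent fundamental group and on a specially chosen localization, and both papers compare only the first iterate with the second. The purpose of this paper is to remove these three restrictions. We say that a space $X$ is \emph{wandering} for $(L,CW)$ if the spaces $(LCW)^kX$, $k\geq1$, are pairwise inequivalent, and so are the spaces $(CWL)^kX$, $k\geq 1$. Our first result, proved as Proposition \ref{sphere}, is that spheres can be wandering.

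\begin{theorem}\label{A}
Let $p$ be a prime, $n\geq2$, and $CW$ the cellularization with respect to the Moore space $M(\Z/p,n)$. There is a localization $L$ such that, for all $k\geq1$,
\begin{align*}
(LCW)^kS^{n+1}&\simeq (S^{n+1})^\wedge_p\times K((\Z/p)^k,n),\\
(CWL)^kS^{n+1}&\simeq CWS^{n+1}\times K((\Z/p)^{k-1},n).
\end{align*}
Both spaces have $\pi_n\cong(\Z/p)^k$, so $S^{n+1}$ is wandering.
\end{theorem}

Next we prescribe the localization. Call $L$ \emph{tame} if $LCW_A$ and $CW_AL$ are homotopy idempotent for every connected space $A$. The following is the content of Propositions \ref{general} and \ref{tame}.

\begin{theorem}\label{B}
Let $f$ be a map between connected finite complexes whose first Betti numbers vanish. If $f$ is not an integral homology equivalence, then there are a space $A$ and a group $G$ such that $BG$ is wandering for $(L_f,CW_A)$. Moreover:
\begin{enumerate}
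\item For a map $f$ between simply connected finite complexes, $L_f$ is tame if and only if $f$ is a homotopy equivalence.
\item For a connected finite complex $B$, the nullification $\mathbf P_B$ is tame if and only if $B$ is acyclic or $H^1(B;\Z)\neq0$.
\end{enumerate}
\end{theorem}

In particular the $n$-th Postnikov section gives a counterexample for every $n\geq1$. One might still hope for some restriction on the shape of the orbits, for instance that no periods larger than one occur. Proposition \ref{universal} shows that there is none.

\begin{theorem}\label{C}
There are torsion-free abelian groups $H$ and $G$, of ranks one and three, with the following property. Let $n\geq1$, $L=\mathbf P_{K(H,n)}$ and $CW=CW_{K(G,n)}$. For every set $I$ and every function $\varphi\colon I\to I$ there are pairwise inequivalent abelian Eilenberg--Mac Lane spaces $X_s=K(\pi_s,n)$, $s\in I$, such that
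\[
LCWX_s\simeq X_{\varphi(s)}\qquad\text{for all }s\in I.
\]
The same statement holds for $CWL$.
\end{theorem}

The natural comparison maps between consecutive iterates, by contrast, obey a strict rule: either all of them are equivalences or none is (Proposition \ref{dichotomy}).

In the category of groups we obtain pairwise non-isomorphic iterates, for both composites, which are all finite (Proposition \ref{finite}) or all torsion-free abelian of finite rank (Proposition \ref{abelian}). The latter answers the question of Flores and Scherer.

Two cases are left undecided. We do not know whether Theorem \ref{B}(1) holds for infinite complexes, for instance for $K(\Z,2)\to *$. We also do not know whether $f$, $A$ and $X$ can all be finite and simply connected in a counterexample, although by Proposition \ref{finite} they can all be finite.

Section 2 collects the background and treats the comparison maps. Sections 3, 4 and 5 contain the proofs of Theorems \ref{A}, \ref{B} and \ref{C}, and can be read independently.

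\section{Preliminaries}

The spaces to which we apply our functors are pointed, connected and of the homotopy type of CW-complexes. Given $f\colon B\to B'$, a space $Z$ is \emph{$f$-local} if $\map(f,Z)$ is a weak equivalence. A map $g$ is an \emph{$f$-equivalence} if $\map(g,Z)$ is a weak equivalence for all $f$-local $Z$. The localization $\eta\colon X\to L_fX$ is characterized as an $f$-equivalence with $f$-local target, and $L_f$ \emph{kills} $X$ if $L_fX\simeq *$. When $B'=*$, the local spaces are called \emph{$B$-null} and $L_f$ is the \emph{nullification} $\mathbf P_B$.

Dually, $g$ is an \emph{$A$-equivalence} if $\map(A,g)$ is a weak equivalence. The \emph{$A$-cellular} spaces form the smallest class that contains $A$ and is closed under equivalences and pointed homotopy colimits; it is also closed under retracts. The cellularization $c\colon CW_AX\to X$ is characterized as an $A$-equivalence with $A$-cellular source.

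We will use the following known facts. The first four are in \cite[Chapters 1--4]{Far95}.

\begin{itemize}
\item[(F1)] $L_f$ and $CW_A$ preserve finite products up to equivalence.
\item[(F2)] The $f$-equivalences are closed under pointed homotopy colimits. A map of fibrations over a common base is an $f$-equivalence if it is one on the fibres. Thus $L_f$ kills the cofibre of any $f$-equivalence, and a map whose homotopy fibre is killed is an $f$-equivalence. The class of killed spaces is closed under pointed homotopy colimits, retracts and extensions by fibrations.
\item[(F3)] For $W$ simply connected, $\Omega W\to\Omega L_{\Sigma f}W$ is an $f$-localization.
\item[(F4)] The infinite symmetric product of $Y$ is $Y$-cellular. Hence so are its retracts $K(H_j(Y;\Z),j)$, $j\geq1$.
\item[(F5)] Let $C$ be the cofibre of the evaluation $\bigvee_{[A,X]_*}A\to X$. Then $CW_AX$ is the homotopy fibre of $X\to\mathbf P_{\Sigma A}C$ \cite[Theorem 20.3]{Cha96}.
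\item[(F6)] A simply connected finite complex and its $p$-completion are $B\Z/p$-null \cite{Mil84}. They are therefore null with respect to $K(\Z/p,j)$ and $K(\Z/p^\infty,j)$ for $j\geq1$, since $\mathbf P_{B\Z/p}$ kills these spaces by (F2).
\end{itemize}

Recall also that $\map(Y,BG)$ is equivalent to the set $\Hom(\pi_1Y,G)$, and $\map(K(\pi,n),K(\pi',n))$ to the set $\Hom(\pi,\pi')$.

Call a map $g\colon Z\to W$ \emph{$A$-negligible} if $\map(\Sigma A,W)\simeq *$ and every composite $A\to Z\to W$ is null-homotopic. This property is preserved when $g$ is precomposed with any map. The next lemma is the elementary half of (F5).

\begin{lemma}\label{negligible}
If $g\colon Z\to W$ is $A$-negligible and has homotopy fibre $Y$, then $Y\to Z$ is an $A$-equivalence.
\end{lemma}

\begin{proof}
The space $\map(A,Y)$ is the fibre of $\map(A,Z)\to\map(A,W)$. This map lands in the component of the constant map, which is weakly contractible.
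\end{proof}

Fix now $L$ and $CW$, and work in the pointed homotopy category. If $Y$ is cellular, then $\eta_Y$ lifts uniquely to a map $u_Y\colon Y\to CWLY$. If $Z$ is local, then $c_Z$ extends uniquely to a map $v_Z\colon LCWZ\to Z$. By uniqueness these maps are natural and satisfy
\begin{equation}\label{triangle}
CW(v_Z)\circ u_{CWZ}=\mathrm{id},\qquad v_{LY}\circ L(u_Y)=\mathrm{id}.
\end{equation}
In other words, they are the unit and counit of an adjunction between cellular spaces and local spaces.

\begin{proposition}\label{dichotomy}
Let $X$ be a space, and put $Y_k=(CWL)^kX$ and $Z_k=(LCW)^kX$ for $k\geq1$. Every map $u\colon Y_k\to Y_{k+1}$ has a left homotopy inverse, and every map $v\colon Z_{k+1}\to Z_k$ has a right homotopy inverse. In each of the two sequences, either all the maps are equivalences or none is.
\end{proposition}

\begin{proof}
The one-sided inverses are given by \eqref{triangle}. The same identities show that $v_{LY}$ is an equivalence if $u_Y$ is, and that $u_{CWZ}$ is an equivalence if $v_Z$ is. So if one map in a sequence is an equivalence, so is the next. Conversely, $Y_k$ is a retract of $Y_{k+1}$, so by naturality $u_{Y_k}$ is a retract of $u_{Y_{k+1}}$. Likewise $v_{Z_k}$ is a retract of $v_{Z_{k+1}}$. A retract of an equivalence is an equivalence.
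\end{proof}

This says nothing about equivalences other than $u$ and $v$. To prove that a space is wandering we will therefore compute its iterates.

\section{Idempotency and spheres}

The cellularization of a space is a principal fibration over it. Our plan is to localize the fibre in such a way that the fibration splits and the new fibre is cellular. Flores and Scherer \cite{FS17} use a splitting of this kind for a central extension of a Burnside group. Here Miller's theorem keeps the base local, as in Neisendorfer's work on connected covers \cite{Nei95}.

Fix a prime $p$ and $n\geq2$, and let $\Z_p$ denote the $p$-adic integers. We write
\[
M=M(\Z/p,n)=S^n\cup_pe^{n+1},\qquad S=(S^{n+1})^\wedge_p,\qquad K=K(\Z/p,n),
\]
and $CW=CW_M$. Let $h$ be a map such that $L_h$ is localization with respect to $H_*(-;\F_p)$ \cite{Bou75,Far95}. Let $q\colon K(\Z_p,n)\to K$ be reduction modulo $p$, and put $L=L_{h\vee q}$.

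The next lemma is a special case of Bousfield's description of $M$-cellular spaces \cite{Bou97}. We include the short proof.

\begin{lemma}\label{moore}
Let $Y$ be $(n-1)$-connected, with $p$-torsion homotopy groups and $p\pi_nY=0$. Then $Y$ is $M$-cellular.
\end{lemma}

\begin{proof}
Every map $S^n\to Y$ extends over $M$. So the cofibre $C$ in (F5) is $n$-connected, and its reduced homology is $p$-torsion. The space $P=\mathbf P_{\Sigma M}C$ has no $p$-torsion in $\pi_{n+1}$, and its higher homotopy groups are uniquely $p$-divisible. By obstruction theory $C\to P$ is null-homotopic. Hence $P\simeq *$, and (F5) applies.
\end{proof}

\begin{lemma}\label{local}
The spaces $S$ and $K$ are $L$-local.
\end{lemma}

\begin{proof}
Both are $h$-local. The space $K$ is $q$-local because reduction induces a bijection $\Hom(\Z/p,\Z/p)\to\Hom(\Z_p,\Z/p)$. The Bockstein map $K(\Z/p^\infty,n-1)\to K(\Z_p,n)$ is a mod $p$ homology equivalence. So by (F6) the space $S$ is null with respect to both the source and the target of $q$.
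\end{proof}

\begin{proposition}\label{sphere}
Let $Y=CWS^{n+1}$. Then $\pi_nY\cong\Z/p$, and for all $k\geq1$
\[
(LCW)^kS^{n+1}\simeq S\times K^k,\qquad (CWL)^kS^{n+1}\simeq Y\times K^{k-1}.
\]
\end{proposition}

\begin{proof}
The completion $S^{n+1}\to S$ induces isomorphisms on mod $p$ homology and on mod $p$ homotopy groups. Hence $LS^{n+1}\simeq S$ and $CWS\simeq Y$.

Let $\iota\colon S\to K(\Z_p,n+1)$ be the fundamental class, and let $E$ be the homotopy fibre of $p\iota$. We have $\widetilde H^i(M;\Z_p)=0$ for $i\leq n$, and $H^{n+1}(M;\Z_p)=\Z/p$. Thus $p\iota$ is $M$-negligible, and $E\to S$ is an $M$-equivalence.

The space $E$ is $(n-1)$-connected, with $\pi_nE=\Z/p$ and $\pi_{n+1}E=0$. Consequently the fibre $Y'$ of $E\to E[1/p]$ has $\pi_nY'=\Z/p$ and satisfies the hypotheses of Lemma \ref{moore}. Since $E[1/p]$ is $M$-null, $Y'\to E$ is an $M$-equivalence, and so $Y'\simeq Y$. The fibre of $Y'\to E$ is $\Omega E[1/p]$, which is mod $p$ acyclic. Therefore $LY\simeq LE$.

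Now let $E'$ be the fibre of the composite
\[
S\xrightarrow{\ p\iota\ }K(\Z_p,n+1)\longrightarrow K(\Z/p,n+1).
\]
The natural map $E\to E'$ lies over $S$ and restricts to $q$ on the fibres, so $LE\simeq LE'$ by (F2). The displayed composite is null-homotopic. Hence $E'\simeq S\times K$, which is local by Lemma \ref{local}. We have shown that
\[
CWS\simeq Y,\qquad LY\simeq S\times K.
\]
The space $K$ is both local and cellular, so the formulas follow by induction from (F1).
\end{proof}

This proves Theorem \ref{A}. When $n$ is even, $Y\simeq E$, and every homotopy group of every space $(CWL)^kS^{n+1}$, $k\geq1$, is a finite $p$-group.

\section{Idempotency and classifying spaces}

In this section $f\colon B\to B'$ is given, $L=L_f$, and we look for $A$. Flores \cite{Flo12} detects the failure of idempotency through the growth of one homotopy group in a principal fibration over $BSz(8)$. The following lemma turns that mechanism into a product decomposition which can be iterated.

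\begin{lemma}\label{split}
Let $Z$ be both $B$-null and $B'$-null, let $W$ be simply connected, and let $g\colon Z\to W$ have homotopy fibre $Y$. Put $F=L\Omega W$ and $A=Y\vee F$. If $g$ is $A$-negligible, then
\[
(CW_AL)^kZ\simeq Y\times F^{k-1}\qquad(k\geq1).
\]
If these spaces are pairwise inequivalent, then $Z$ is wandering.
\end{lemma}

\begin{proof}
The space $Z$ is local. The spaces $Y$ and $F$ are $A$-cellular, being retracts of $A$. So Lemma \ref{negligible} gives $CW_ALZ\simeq Y$.

Put $W'=L_{\Sigma f}W$, so that $\Omega W'\simeq F$, and let $E$ be the fibre of $Z\to W\to W'$. By (F2) and (F3), the map $Y\to E$ over $Z$ is an $f$-equivalence. For $T=B$ and $T=B'$ we have $\map(T,Z)\simeq *$, so the fibre inclusion $F\to E$ induces $\map(T,F)\simeq\map(T,E)$. As $F$ is local, so is $E$. Thus $LY\simeq E$.

The composite $E\to Z\to W$ is $A$-negligible, and its fibre is the homotopy pullback $Y\times_ZE$. This pullback is also the fibre of the null-homotopic map $Y\to Z\to W\to W'$. It is therefore equivalent to $Y\times F$, which is $A$-cellular. By Lemma \ref{negligible}, $CW_ALY\simeq Y\times F$. Since $F$ is local and cellular, (F1) gives the formula.

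The last assertion follows from $CW_A(LCW_A)^kZ\simeq(CW_AL)^{k+1}Z$.
\end{proof}

We will take for $Z$ a classifying space as in the Kan--Thurston theorem \cite{KT76}. To make it null we need control on the group. Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Such groups are torsion-free. They include the free groups, and they are closed under subgroups, extensions, cartesian products and directed unions.

\begin{lemma}\label{KT}
Let $W$ be $S^d$ or $M(\Z/p,d)$, with $d\geq2$. There are a locally indicable group $G$ and a map $BG\to W$ with acyclic homotopy fibre.
\end{lemma}

\begin{proof}
We first embed any locally indicable group $G$ in an acyclic one. Put $G_0=G$ and let $G_{i+1}=G_i^{\Z}\rtimes\langle t\rangle$ be the unrestricted wreath product, with $G_i$ embedded in coordinate $0$. For $x\in G_i$, let $\psi(x)\in G_i^\Z$ be equal to $x$ in the positive coordinates and to $1$ elsewhere. Then $\psi$ is a homomorphism, and $x=t\psi(x)t^{-1}\psi(x)^{-1}$ for the appropriate direction of the shift $t$.

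The union $D=\bigcup G_i$ is locally indicable. It is also \emph{binate}: each finitely generated subgroup admits a homomorphism $\psi$ to $D$ and an element $t\in D$ such that $x=[t,\psi(x)]$ on that subgroup. Binate groups are acyclic \cite{Ber89}.

Given $H\leq G$, form the amalgam $G*_HD$. Its obvious homomorphism to $D$ is injective on both factors, so the kernel acts freely on the Bass--Serre tree and is free. Hence the amalgam is locally indicable. Its classifying space is the homotopy pushout of $BG\leftarrow BH\to BD$, so its reduced homology is $H_*(BG,BH)$.

Applied to the pair $p\Z\leq\Z$, this construction gives a group with the homology of $M(\Z/p,1)$. Applied to a pair $G\leq D$ with $D$ acyclic, it gives a group with the homology of $\Sigma BG$. Starting from $\Z$ or from the former group, we obtain by induction a locally indicable group with the homology of $W$. This group is perfect. The plus construction of its classifying space is a simply connected Moore space, hence equivalent to $W$.
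\end{proof}

It remains to find a space $W$ for which $L\Omega W$ can be computed. There are two cases, according to the rational behaviour of $f$.

\begin{lemma}\label{torsion}
Let $f$ be a map of connected finite complexes which is a rational homology equivalence, but not an integral one. There are $m\geq2$ and a subring $\Lambda\neq\Z$ of $\Q$ such that $LK(\Z,m)\simeq K(\Lambda,m)$.
\end{lemma}

\begin{proof}
The reduced homology of the cofibre $C$ of $f$ is finite and nonzero. Let $J$ be the set of primes dividing its order, let $\Lambda=\Z[J^{-1}]$, and take $m>\dim C$. Then $K(\Lambda,m)$ is local, since $f$ is a $\Lambda$-homology equivalence.

Let $p\in J$. As $L$ kills $C$, by (F4) it kills $K(\Z/p^r,j)$ for some $r\geq1$ and $1\leq j<m$. By extensions and a telescope it kills $K(\Z/p^\infty,j)$, and by the path fibrations it kills $K(\Z/p^\infty,m-1)$. So $L$ kills $K(\Lambda/\Z,m-1)$, which is the fibre of $K(\Z,m)\to K(\Lambda,m)$.
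\end{proof}

\begin{lemma}\label{rational}
Let $f$ be a map of connected finite complexes, and suppose that the first degree in which $H_*(f;\Q)$ is not an isomorphism is $d\geq2$. Then $L\Omega M(\Z/p,d)\simeq K(\Z/p,d-1)$ for all large primes $p$.
\end{lemma}

\begin{proof}
The suspension of a connected finite complex receives a rational homology equivalence from a finite wedge of spheres, and this map is a $p$-local equivalence for all large $p$. We may thus assume that the source, the target and the cofibre $C$ of $e=(\Sigma f)_{(p)}$ are finite wedges of $p$-local spheres. The map $e=S^1_{(p)}\wedge f$ is a telescope of copies of $\Sigma f$, so it is a $\Sigma f$-equivalence and $L_{\Sigma f}$ kills $C$. All the homology groups involved are free $\Z_{(p)}$-modules. By the choice of $d$, therefore, $C$ is $d$-connected and $H_i(e)$ is an isomorphism for $i\leq d$.

We claim that $L_{\Sigma f}$ kills $T=S^{d+1}_{(p)}$. If $H_{d+1}C\neq0$, then $T$ is a retract of $C$ and the claim is clear.

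Otherwise $e$ is $(d+1)$-connected, and the kernel of $H_{d+1}(e)$ is a nonzero direct summand. By the relative Hurewicz theorem, a basis element of this kernel is represented by a map $\alpha\colon T\to(\Sigma B)_{(p)}$ with $e\alpha\simeq *$. One of the coordinates of this element is a unit. So there is a projection $r\colon(\Sigma B)_{(p)}\to T$ onto a wedge summand such that $r\alpha$ is an equivalence. Let $\eta\colon T\to L_{\Sigma f}T$ be the localization. The map $\eta r$ extends along $e$, whence $\eta r\alpha\simeq *$. Thus $\eta$ is null-homotopic, and the claim follows.

Every $d$-connected $p$-local space is built from $p$-local spheres of dimension at least $d+1$, and so it is killed by $L_{\Sigma f}$. This applies to the fibre of the Postnikov section $M(\Z/p,d)\to K(\Z/p,d)$. The target is $\Sigma f$-local, because $H^i(\Sigma f;\Z/p)$ is an isomorphism for $i\leq d$. Hence $L_{\Sigma f}M(\Z/p,d)\simeq K(\Z/p,d)$, and we conclude by (F3).
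\end{proof}

\begin{proposition}\label{general}
Let $f\colon B\to B'$ be a map of connected finite complexes with $H^1(B;\Z)=H^1(B';\Z)=0$, and assume that it is not an integral homology equivalence. There are a space $A$ and a locally indicable group $G$ such that $BG$ is wandering for $(L_f,CW_A)$.
\end{proposition}

\begin{proof}
The groups $\pi_1B$ and $\pi_1B'$ are finitely generated and do not map onto $\Z$. So they have no nontrivial homomorphisms to a locally indicable group $G$, and $BG$ is both $B$-null and $B'$-null. We will apply Lemma \ref{split} with $Z=BG$.

Suppose first that $f$ is not a rational homology equivalence. The first degree $d$ in which it fails to be one is at least $2$. Choose $p$ as in Lemma \ref{rational}, and $g\colon BG\to W=M(\Z/p,d)$ as in Lemma \ref{KT}. Then $Y$ is acyclic and $F=K(\Z/p,d-1)$. The space $W$ is $Y$-null because it is simply connected, and it is $F$-null by (F6). So $g$ is negligible for $A=Y\vee F$. As $G$ is torsion-free, $[F,Y]_*\cong[F,BG]_*$ has a single element. Hence $[F,Y\times F^j]_*$ has exactly $p^j$ elements, and the spaces $Y\times F^j$ are pairwise inequivalent.

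Suppose now that $f$ is a rational homology equivalence, and take $m$ and $\Lambda$ from Lemma \ref{torsion}. Let $g$ be the composite
\[
BG\longrightarrow S^{m+1}\longrightarrow W=K(\Z,m+1)
\]
of the map in Lemma \ref{KT} with the fundamental class. Here $F=K(\Lambda,m)$.

The fibre $Y$ maps with acyclic fibre to the $(m+1)$-connected cover of $S^{m+1}$. Thus $\widetilde H^i(Y;\Z)=0$ for $i\leq m+1$, which means that $W$ is $Y$-null. Next, $\map(\Sigma F,W)\simeq\Hom(\Lambda,\Z)=0$, and every map $F\to BG$ is null-homotopic because $m\geq2$. So $g$ is again negligible for $A=Y\vee F$. Finally, $\pi_m(Y\times F^j)\cong\Z\oplus\Lambda^j$ has rank $j+1$.
\end{proof}

We can now complete the proof of Theorem \ref{B}.

\begin{proposition}\label{tame}
Statements \textup{(1)} and \textup{(2)} of Theorem \ref{B} hold.
\end{proposition}

\begin{proof}
Statement (1) follows from Proposition \ref{general} and Whitehead's theorem. The same proposition, applied to $B\to *$, shows that the condition in (2) is necessary.

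If $H^1(B;\Z)\neq0$, then $S^1$ is a retract of $B$. So $\mathbf P_B$ kills every connected space, and both composites are trivial.

Let $B$ be acyclic, so that $\Sigma B\simeq *$, and let $Z$ be $B$-null. By (F5), $CW_AZ$ is the fibre of a map $Z\to W$. Hence
\[
\map(B,CW_AZ)\simeq\map(\Sigma B,W)\simeq *.
\]
Thus $CW_AZ$ is $B$-null, and $u_{CW_AZ}$ is an equivalence for every $B$-null $Z$. By \eqref{triangle}, so is $v_{\mathbf P_BCW_AZ}$. Each of the two sequences in Proposition \ref{dichotomy} then contains an equivalence, and so consists of equivalences.
\end{proof}

In general the wandering space in Proposition \ref{general} cannot be taken nilpotent. Indeed, any cellularization of a nilpotent $n$-th Postnikov stage is again one \cite{CFFS15}, so $CWL$ is idempotent on nilpotent spaces when $L$ is a Postnikov section.

We end the section with an example made of finite groups. Localization $L_\rho$ with respect to a homomorphism $\rho$, and cellularization $\cell_G$ with respect to a group $G$, are defined as for spaces, with $\Hom$ in place of $\map$; see \cite{FS17}.

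Let $G=6.A_6$ be the universal central extension of $A_6$, with quotients $N_1=2.A_6\cong SL_2(\F_9)$ and $N_2=3.A_6$. Put $N=N_1\times N_2$, and let $\rho\colon G\to N$ be given by the two projections.

\begin{proposition}\label{finite}
For all $k\geq1$,
\[
(L_\rho\cell_G)^kN_1\cong N^{2^{k-1}},\qquad(\cell_GL_\rho)^kN_1\cong G^{2^{k-1}}.
\]
Moreover, there are a finite complex $A$ and a map $f$ of finite complexes such that $A$ is wandering for $(L_f,CW_A)$.
\end{proposition}

\begin{proof}
As $H_1G=H_2G=0$, homomorphisms from $G$ lift uniquely along central extensions. So $\cell_GN_i\cong G$.

The groups $G$, $N_1$ and $N_2$ are perfect central extensions of $A_6$. A nontrivial homomorphism between two of them has central kernel. It is therefore onto modulo the centre, hence onto, and it carries centre into centre. The groups $N_1$ and $N_2$ have orders $720$ and $1080$, so there are no nontrivial homomorphisms from one to the other. Also, every homomorphism $G\to N_i$ kills the kernel of the projection $G\to N_i$, since this kernel is central of order prime to that of the centre of $N_i$. It follows that $\rho$ induces bijections
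\[
\Hom(N,N_i)=\Hom(N_i,N_i)\cong\Hom(G,N_i).
\]
So $N_1$, $N_2$ and $N$ are local, and $L_\rho G\cong N$. Applying (F1) to classifying spaces, we see that every finite power $G^r$ is $G$-cellular and that $G^r\to N^r$ is a $\rho$-equivalence. The formulas follow.

Since $G$ is finite and $H_1G=H_2G=0$, we can attach $3$-cells to a presentation complex to get a finite acyclic complex $A$ with $\pi_1A=G$. Let $f$ be the wedge of $S^2\to *$ with a map of finite presentation complexes inducing $\rho$. The $f$-local spaces are the classifying spaces of $\rho$-local groups, so $L_fX\simeq B(L_\rho\pi_1X)$.

We have $CW_ABN_i\simeq CW_ABG$. The homomorphism $\pi_1CW_ABG\to G$ has a section, obtained by lifting $A\to BG$, and its kernel is central by (F5). Its source is perfect, because $A$-cellular spaces are acyclic. So it is an isomorphism, and $L_fCW_ABN_i\simeq BN$. Therefore $(L_fCW_A)^kA\simeq BN^{2^{k-1}}$ and $L_f(CW_AL_f)^kA\simeq BN^{2^k}$, which shows that $A$ is wandering.
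\end{proof}

\section{Idempotency and abelian groups}

In Proposition \ref{finite}, one group is the cellularization of two others and localizes to their product. We now reproduce this situation with abelian groups and a nullification. We use the classical device of making a torsion-free group rigid by marking some of its elements with sets of primes; for cellular covers of groups of rank one, see Fuchs and G\"obel \cite{FG09}.

Choose five pairwise disjoint infinite sets of primes $\Pi_0,\dots,\Pi_4$, and let $R_j\subset\Q$ be the subgroup generated by the numbers $1/p$ with $p\in\Pi_j$. In $\Q^3$ put
\[
a_0=(1,0,0),\quad a_1=(0,1,0),\quad a_2=a_0+a_1,\quad a_3=(0,0,1),\quad a_4=a_0+a_3,
\]
and define
\[
G=\sum_{j=0}^4R_ja_j,\qquad H=R_0a_0,\qquad N_1=R_1+R_2,\qquad N_2=R_3+R_4.
\]
The last two coordinates give a surjection $\rho=(\rho_1,\rho_2)\colon G\to N=N_1\oplus N_2$.

The group $G/\Z^3$ is the direct sum of the groups of order $p$ generated by $a_j/p$, for $p\in\Pi_j$ and $0\leq j\leq4$. The summands with $j\neq0$ inject into $N/\Z^2$. So $\ker\rho\subset H+\Z^3$, and hence $\ker\rho=H$.

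Call an abelian group $M$ \emph{admissible} if it is torsion-free and none of its nonzero elements is divisible by infinitely many primes. In that case, an element of $\Q\otimes M$ which lies in $pM_{(p)}$ for infinitely many $p$ is zero. Finite direct sums of admissible groups are admissible.

\begin{lemma}\label{homs}
Let $M$ be admissible.
\begin{enumerate}
\item Every homomorphism $G\to G\otimes M$ is of the form $x\mapsto x\otimes m$ for a unique $m\in M$.
\item Every homomorphism $G\to N_i\otimes M$ is of the form $x\mapsto\rho_i(x)\otimes m$ for a unique $m\in M$.
\item $\Hom(H,N\otimes M)=0$ and $\Hom(N_1,N\otimes M)\cong M$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these groups are torsion-free, and we regard them as subgroups of their rationalizations. For every prime $p$, the $\Z_{(p)}$-modules $G_{(p)}$ and $(N_i)_{(p)}$ are free. For $p\in\Pi_j$ we have $G_{(p)}=\Z_{(p)}^3+\Z_{(p)}a_j/p$.

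(1) Let $\theta\colon G\to G\otimes M$, and let $\lambda\colon\Z^3\to\Z$ be a linear form vanishing on $a_j$. For every $p\in\Pi_j$,
\[
(\lambda\otimes1)\theta(a_j)=p\,(\lambda\otimes1)\theta(a_j/p)\in pM_{(p)},
\]
so this element is zero. Hence $\theta(a_j)=a_j\otimes m_j$ for some $m_j\in\Q\otimes M$. The relations $a_2=a_0+a_1$ and $a_4=a_0+a_3$ force all the $m_j$ to be equal, say to $m$. Thus $\theta(x)=x\otimes m$ for all $x$. Evaluating on a basis element of $G_{(p)}$ gives $m\in M_{(p)}$ for every $p$, so $m\in M$.

(2) By symmetry we may take $i=1$. For $j\in\{0,3,4\}$ and $p\in\Pi_j$ we have $(N_1\otimes M)_{(p)}=M_{(p)}$. So any $\theta\colon G\to N_1\otimes M$ satisfies $\theta(a_j)\in pM_{(p)}$ for all these $p$, and $\theta(a_j)=0$. Hence $\theta(x)=\rho_1(x)\otimes m$ for some $m\in\Q\otimes M$. Since $\rho_1$ is onto, we get $m\in M$ as before.

(3) The image of $a_0$ under a homomorphism $H\to N_i\otimes M$ lies in $pM_{(p)}$ for all $p\in\Pi_0$, so it is zero. Finally, $\Hom(N_1,N_i\otimes M)$ consists of the homomorphisms in (2) that vanish on $\ker\rho_1$. For $i=1$ all of them do. For $i=2$ only the zero homomorphism does, as one sees by evaluating on $a_3$.
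\end{proof}

Fix $n\geq1$, and put $L=\mathbf P_{K(H,n)}$, $CW=CW_{K(G,n)}$ and
\[
X(M)=K(N\otimes M,n),\qquad Y(M)=K(G\otimes M,n).
\]

\begin{proposition}\label{abelian}
For every admissible group $M$,
\[
LY(M)\simeq X(M),\qquad CWX(M)\simeq Y(M\oplus M).
\]
Moreover, let $P_H$ be localization with respect to $H\to0$, either in the category of groups or in that of abelian groups. Then for all $k\geq1$
\[
(P_H\cell_G)^kN_1\cong N^{2^{k-1}},\qquad(\cell_GP_H)^kN_1\cong G^{2^{k-1}}.
\]
These groups have ranks $2^k$ and $3\cdot2^{k-1}$ respectively.
\end{proposition}

\begin{proof}
The group $M$ is a directed union of finitely generated free abelian groups. So, for any abelian group $\pi$, the space $K(\pi\otimes M,n)$ is a directed homotopy colimit of finite powers of $K(\pi,n)$. By (F1) it is $K(\pi,n)$-cellular.

In particular $L$ kills $K(H\otimes M,n)$, which is the fibre of $Y(M)\to X(M)$ because $M$ is flat. The space $X(M)$ is local by Lemma \ref{homs}(3), so $LY(M)\simeq X(M)$.

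Likewise $Y(M)$ is $K(G,n)$-cellular, and $Y(M)\to K(N_i\otimes M,n)$ is a $K(G,n)$-equivalence by parts (1) and (2) of that lemma. So $CWK(N_i\otimes M,n)\simeq Y(M)$ for $i=1,2$, and (F1) gives the second equivalence.

For groups take $M=\Z^r$. The group $G^r$ is $G$-cellular in either category (in the category of all groups, because $K(G^r,1)$ is $K(G,1)$-cellular). So Lemma \ref{homs} gives $\cell_GN_1\cong G$ and $\cell_GN^r\cong G^{2r}$. The groups $N_1$ and $N^r$ are $H$-null, and the kernel of $G^r\to N^r$ is generated by copies of $H$. Hence $P_HN_1\cong N_1$ and $P_HG^r\cong N^r$, and the formulas follow.
\end{proof}

Thus both composites act on $M$ by doubling, and it remains to see that doubling can imitate any function. Prescribing isomorphisms between direct sums by means of an endomorphism ring is an idea of Corner; see \cite{CG85}. We derive the statement we need from two published results.

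\begin{lemma}\label{doubling}
For every function $\varphi\colon I\to I$ there are pairwise non-isomorphic admissible groups $M_s$, $s\in I$, such that $M_s\oplus M_s\cong M_{\varphi(s)}$.
\end{lemma}

\begin{proof}
We may assume that $I$ is nonempty. Let $R$ be the ring, not necessarily unital, generated by orthogonal idempotents $e_s$ and by elements $x_{s,i}\in e_{\varphi(s)}Re_s$ and $y_{s,i}\in e_sRe_{\varphi(s)}$, for $s\in I$ and $i=1,2$, subject to
\[
y_{s,i}x_{s,j}=\delta_{ij}e_s,\qquad x_{s,1}y_{s,1}+x_{s,2}y_{s,2}=e_{\varphi(s)}.
\]
This is the Leavitt path algebra over $\Z$ of the separated graph with vertex set $I$ and, for each $s$, one block of two edges from $\varphi(s)$ to $s$. By Ara and Goodearl \cite[Remark 2.9 and Theorem 4.3]{AG12}, the additive group of $R$ is free, and the commutative monoid of equivalence classes of idempotent matrices over $\Q\otimes R$ is presented by the generators $[e_s]$ and the relations $2[e_s]=[e_{\varphi(s)}]$.

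These generators are distinct in the monoid. Indeed, in the free commutative monoid on $I$, the rewriting rules $s+s\mapsto\varphi(s)$ shorten words. Two different rules which apply to the same word can be applied successively in either order, with the same result. So every congruence class contains a unique irreducible word, and words of length one are irreducible.

Every unital ring with free additive group is the endomorphism ring of an abelian group all of whose countable subgroups are free (\cite[Theorem 0.1]{She84}; see also \cite{CG85}). Let $U$ be such a group for the unitalization $\Z\oplus R$, and put $M_s=e_sU$. The pure subgroup generated by an element of $U$ is countable, hence cyclic. So $U$ and its summands $M_s$ are admissible.

The defining relations say that $(x_{s,1},x_{s,2})\colon M_s\oplus M_s\to M_{\varphi(s)}$ is an isomorphism. An isomorphism $M_s\cong M_t$ and its inverse are given by elements $a\in e_tRe_s$ and $b\in e_sRe_t$ with $ba=e_s$ and $ab=e_t$. Then $[e_s]=[e_t]$, and so $s=t$.
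\end{proof}

\begin{proposition}\label{universal}
Let $\varphi\colon I\to I$ be a function, and take the groups $M_s$ of Lemma \ref{doubling}. The spaces $X(M_s)$ are pairwise inequivalent, so are the spaces $Y(M_s)$, and
\[
LCWX(M_s)\simeq X(M_{\varphi(s)}),\qquad CWLY(M_s)\simeq Y(M_{\varphi(s)}).
\]
\end{proposition}

\begin{proof}
The two equivalences follow from Proposition \ref{abelian}. By Lemma \ref{homs}, an admissible group $M$ is recovered from $X(M)$ as $\Hom(N_1,\pi_nX(M))$, and from $Y(M)$ as $\Hom(G,\pi_nY(M))$. So different indices give inequivalent spaces, and Theorem \ref{C} is proved.
\end{proof}

\end{document}
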